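# Baer modules are projective: a proof by clearing denominators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that a module $B$ over a commutative domain is projective if $\operatorname{Ext}^1(B,T)=0$ for all torsion modules $T$. We split a free presentation of $B$ over the fraction field, correct the splitting using the hypothesis, and delete the matrix entries that are still not integral. What remains is unitriangular on the relations. The proof uses neither Mittag-Leffler conditions nor the Eklof–Fuchs–Shelah reduction theorem.

## 1. Introduction

Let $R$ be a commutative domain with fraction field $Q$. An $R$-module $B$ is a *Baer module* if $\operatorname{Ext}^1_R(B,T)=0$ for every torsion module $T$. Projective modules are clearly Baer modules. We give a new proof of the converse.

**Theorem** (Angeleri Hügel, Bazzoni and Herbera [1]). *Every Baer module over a commutative domain is projective.*

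### Previous proofs

For $R=\mathbb Z$, the theorem is due to Baer [3] for countable groups and to Griffith [6] in general. Kaplansky [11] posed the problem for domains and showed that Baer modules are flat of projective dimension at most one. Grimaldi [8] settled Dedekind domains, Eklof and Fuchs [4] valuation domains, and Griffith [7] regular local domains.

The known proof for arbitrary domains has two parts.

1. Eklof, Fuchs and Shelah [5] show that every Baer module is filtered by countably generated Baer modules. They induct on cardinality, using stationary sets at regular cardinals and Shelah's singular compactness theorem at singular cardinals.
2. Angeleri Hügel, Bazzoni and Herbera [1] treat a countably generated Baer module. They write it as a direct limit of finitely generated free modules and translate the vanishing of Ext into a Mittag-Leffler condition. They transfer that condition from $\bigoplus_{r\ne0}R/rR$ to $\prod_{r\neq0}R/rR$, and then to $R$ along a pure embedding.

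Angeleri Hügel and Herbera [2] gave another proof of part 2, through relative Mittag-Leffler modules and the Raynaud–Gruson criterion [12]. It still relies on part 1. The recent extension by Zhang and Dai [13] to certain rings with zero divisors also follows this two-part scheme. To my knowledge, all previous proofs of the full theorem do.

### What is new

The proof below replaces both parts by elementary arguments with a single free presentation.

* Part 2 is replaced by one matrix computation, Lemma 2. The same computation proves the theorem outright, for modules of any size, over countable domains and valuation domains. In particular it gives the theorems of Griffith [6] and Eklof–Fuchs [4] with no reduction to the countable case.
* Part 1 is replaced by a recursion of length $\omega$, in Section 5. There is no induction on cardinality, and no use of stationary sets or singular compactness.

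The prerequisites are the basic properties of Ext, injective envelopes, linear algebra and the well-ordering theorem. No result from the papers above is assumed.

Some ingredients are classical. The first step of Section 2 is Kaplansky's [11], and the second is Eilenberg's swindle. Direct sums of modules $R/rR$ are also the test modules in [1]. Closing countable sets under given maps goes back to Kaplansky [10], and working with all unions of closed sets goes back to Hill [9]. Lemma 4 is a concrete form of the familiar fact that the union of a countable pure chain of countably generated projective modules is projective (cf. [12]).

## 2. Setup

Fix a Baer module $B$ and write $B=F/K$ with $F$ free. If $M$ is any module and $E$ is its injective envelope, then $E/M$ is torsion, because $M$ is essential in $E$. Hence
$$\operatorname{Ext}^1(K,M)\cong\operatorname{Ext}^2(B,M)\cong\operatorname{Ext}^1(B,E/M)=0 .$$
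So $K$ is a direct summand of a free module $G$, and then $K\oplus G^{(\mathbb N)}\cong G^{(\mathbb N)}$. After adding $G^{(\mathbb N)}$ to both $F$ and $K$, we may assume that **both $F$ and $K$ are free**. We must find a retraction $F\to K$.

Fix a basis $X$ of $F$ and a basis $J$ of $K$. Write $QK\subseteq QF$ for the vector spaces obtained by tensoring with $Q$. Homomorphisms defined on $F$ are extended $Q$-linearly when necessary. For $t\in J$ and $A\subseteq J$ we use the following notation:

* $t^*\colon QK\to Q$ is the coordinate function of $t$;
* $X_t\subseteq X$ is the finite set of basis elements of $F$ that occur in $t$;
* $X_A=\bigcup_{t\in A}X_t$ and $K_A=\bigoplus_{t\in A}Rt$.

Note that $K_A$ lies in the span of $X_A$.

**A rational retraction.** Choose a $Q$-linear projection $\rho\colon QF\to QK$. For each $t\in J$, choose a common denominator $0\neq d_t\in R$ with
$$d_t\,\rho(X_t)\subseteq K. \tag{1}$$

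**Approximate retractions.** Let $s=(s_t)_{t\in J}$ be any family of nonzero elements of $R$. The module $T=\bigoplus_{t\in J}R/s_tR$ is torsion, so $\operatorname{Ext}^1(B,T)=0$ and the natural surjection $K\to T$ extends to $F$. Since $F$ is free, this extension lifts to a homomorphism $\psi\colon F\to K$. Thus
$$t^*(k-\psi k)\in s_tR\qquad\text{for all }k\in K,\ t\in J. \tag{2}$$
We call such a $\psi$ a *retraction modulo $s$*. The Baer hypothesis will be used again only through the existence of these maps.

**Definitions.** Let $A,C\subseteq J$.

* $A$ is *closed under* a homomorphism $f\colon F\to QK$ if $f(X_A)\subseteq QK_A$. Equivalently, $t^*f$ vanishes on $X_A$ for every $t\notin A$. Any union of sets closed under $f$ is closed under $f$.
* $C$ *splits over* $A$ if some homomorphism $F\to K_C$ is the identity on $K_C$ and vanishes on $X_A$. Such a homomorphism is a *splitting of $C$ over $A$*.

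Our goal is to show that $J$ splits over $\varnothing$.

**Lemma 1.** *Let $C\subseteq J$ and let $r$ be a function from $C$ to a well-ordered set. Let $g$ be an endomorphism of $K_C$ such that, for every $u\in C$, the element $g(u)-u$ lies in the span of $\{t\in C: r(t)<r(u)\}$. Then $g$ is invertible.*

*Proof.* Applying $N=1-g$ to a nonzero element either kills it or lowers the largest value of $r$ on its support. So every element is killed by a power of $N$, and $\sum_{i\ge0}N^i$ is the inverse of $g$. ∎

## 3. Clearing denominators

**Lemma 2.** *Let $\psi$ be a retraction modulo $s$, let $A$ be closed under $\rho$ and $\psi$, and let $C\subseteq J\setminus A$. Suppose that $C$ is well-ordered so that $d_u$ divides $s_t$ whenever $u\le t$ in $C$. Then $C$ splits over $A$.*

*Proof.* Put
$$\sigma=\psi+(1-\psi)\rho\colon F\to QK .$$
This map is the identity on $K$. It sends $X_A$ into $QK_A$, because $A$ is closed under $\rho$ and $\psi$.

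Let $u\le t$ in $C$ and let $x\in X_u$. By (1), $k=d_u\rho(x)$ lies in $K$. Since $d_u$ divides $s_t$, (2) gives
$$t^*\sigma(x)=t^*\psi(x)+\frac{t^*(k-\psi k)}{d_u}\in R. \tag{3}$$

Now delete the nonintegral entries of $\sigma$. That is, define $g\colon F\to K_C$ by setting, for $x\in X$ and $t\in C$,
$$t^*g(x)=\begin{cases}t^*\sigma(x)&\text{if }t^*\sigma(x)\in R,\\ 0&\text{otherwise.}\end{cases}$$
For each $x$, only finitely many of these entries are nonzero, so $g$ is well defined. It vanishes on $X_A$, since $C\cap A=\varnothing$.

By (3), for $u\le t$ in $C$ we have $t^*g(u)=t^*\sigma(u)=t^*(u)$. Hence $g(u)-u$ involves only basis elements $t<u$. By Lemma 1, $g|_{K_C}$ is invertible, and $(g|_{K_C})^{-1}g$ is a splitting of $C$ over $A$. ∎

Taking $A=\varnothing$ and $C=J$ already proves the theorem in the following cases. They are not needed later.

**Countably generated modules.** Here $F$ can be taken of countable rank. Then $K$ has countable rank, so it lies in the span of countably many basis elements of $G$. Thus $G$ too can be taken of countable rank, and $J$ is countable. Enumerate $J$ as $t_1,t_2,\dots$ and take $s_{t_n}=d_{t_1}\cdots d_{t_n}$.

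**Arbitrary modules over a countable domain or a valuation domain.** Such a ring has a well-ordered family $(r_\alpha)$ of nonzero elements such that $r_\alpha\mid r_\beta$ for $\alpha\le\beta$ and every nonzero element divides some $r_\alpha$. Choose each $d_t$ of the form $r_{\alpha(t)}$, well-order $J$ so that $\alpha(t)$ is nondecreasing, and take $s_t=d_t$.

## 4. Finite sets and countable unions

Fix a retraction $\psi_0$ modulo $(d_t)_{t\in J}$.

**Lemma 3.** *If $A$ is closed under $\rho$ and $\psi_0$, then every finite set $U\subseteq J\setminus A$ splits over $A$.*

*Proof.* Consider the finite matrix whose column indexed by $t\in U$ lists the coefficients of $t$ at the elements of $X_U\setminus X_A$. A left inverse of this matrix, extended by zero on the rest of $X$, is a splitting of $U$ over $A$. So we must show that the rows generate $R^U$. By Nakayama's lemma, it suffices to show that the columns are linearly independent modulo each maximal ideal $\mathfrak m$.

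Suppose they are not. Then there are a nonempty set $V\subseteq U$ and an element
$$k=\sum_{t\in V}c_t\,t=\sum_{x\in X_V}a_x\,x$$
with $c_t\in R\setminus\mathfrak m$ for all $t\in V$, and $a_x\in\mathfrak m$ for all $x\notin X_A$.

For $t\in V$, the map $t^*\psi_0$ vanishes on $X_A$, so $t^*\psi_0(k)\in\mathfrak m$. By (2), $t^*\psi_0(k)\equiv c_t\pmod{d_t}$. Therefore $d_t\notin\mathfrak m$.

It follows that $d=\prod_{t\in V}d_t\notin\mathfrak m$. But for $t\in V$, the map $d\,t^*\rho$ vanishes on $X_A$, and by (1) it sends $X_V$ into $R$. Hence $d\,c_t=d\,t^*\rho(k)\in\mathfrak m$, a contradiction. ∎

**Lemma 4.** *Let $C_0\subseteq C_1\subseteq\cdots$ be countable subsets of $J$, each of which splits over $A$. Suppose that, for each $n$, every finite subset of $C_{n+1}\setminus C_n$ splits over $A\cup C_n$. Then $C=\bigcup_nC_n$ splits over $A$.*

*Proof.* Write the countable set $X_C$ as an increasing union of finite sets $Y_n\subseteq X_{C_n}$. We construct splittings $f_n$ of $C_n$ over $A$ such that $f_{n+1}=f_n$ on $Y_n$. Start with any splitting $f_0$.

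Given $f_n$, let $h$ be any splitting of $C_{n+1}$ over $A$. Choose a finite set $U\subseteq C_{n+1}\setminus C_n$ with $h(Y_n)\subseteq K_{C_n\cup U}$, and let $e$ be a splitting of $U$ over $A\cup C_n$. Put
$$g=f_n+(1-f_n)e,\qquad f_{n+1}=g+(1-g)h .$$
The map $g$ agrees with $f_n$ on $X_{A\cup C_n}$ and fixes $K_U$ pointwise. So it vanishes on $X_A$ and fixes $K_{C_n\cup U}$ pointwise.

The map $f_{n+1}\colon F\to K_{C_{n+1}}$ is the identity on $K_{C_{n+1}}$ because $h$ is, and it vanishes on $X_A$ because $g$ and $h$ do. For $y\in Y_n$ we have $(1-g)h(y)=0$, so $f_{n+1}(y)=g(y)=f_n(y)$. This completes the construction.

Let $f(x)$ be the eventual value of $f_n(x)$ for $x\in X_C$, and let $f(x)=0$ for the other $x\in X$. Then $f\colon F\to K_C$ vanishes on $X_A$. For $t\in C$ and large $n$, we have $f(t)=f_n(t)=t$. ∎

## 5. Proof of the theorem

We would like to cut $J$ into countable blocks and apply Lemma 2 to each. There is a circularity: the blocks determine the moduli $s$, the moduli determine $\psi$, and the union of the earlier blocks must be closed under $\psi$. We resolve it by repeating these choices $\omega$ times, keeping one well-ordering of $J$ fixed throughout.

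**Step 1: choosing the blocks.** Fix a well-ordering $\prec$ of $J$. Starting from $\psi_0$, we define maps $\psi_1,\psi_2,\dots\colon F\to K$ recursively.

Given $\psi_0,\dots,\psi_n$ and $j\in J$, let $D_n(j)$ be the smallest subset of $J$ that contains $j$ and is closed under $\rho,\psi_0,\dots,\psi_n$. It is countable, because each element $t$ directly forces only finitely many others into the set, namely those occurring in the images of $X_t$. The sets
$$E_n(j)=D_n(j)\setminus\bigcup_{i\prec j}D_n(i)\qquad(j\in J)$$
are countable, pairwise disjoint, and cover $J$. Give each of them an ordering $\le_n$ of type at most $\omega$. For $t\in E_n(j)$, form the finite product
$$s^{(n)}_t=\prod_{u\in E_n(j),\ u\le_n t}d_u .$$
Let $\psi_{n+1}$ be a retraction modulo $s^{(n)}$. This completes the recursion.

We have $D_n(j)\subseteq D_{n+1}(j)$ for all $n$ and $j$. Put
$$D(j)=\bigcup_nD_n(j),\qquad A_j=\bigcup_{i\prec j}D(i),\qquad C(j)=D(j)\setminus A_j .$$
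Each $D(j)$, and hence each $A_j$, is closed under $\rho$ and under every $\psi_n$. The sets $C(j)$ are pairwise disjoint and cover $J$, and $A_j=\bigcup_{i\prec j}C(i)$.

**Step 2: $C(j)$ splits over $A_j$.** Fix $j$ and put $C_n=D_n(j)\setminus A_j$. These countable sets increase with $n$ and have union $C(j)$.

Since $A_j\supseteq\bigcup_{i\prec j}D_n(i)$, we have $C_n\subseteq E_n(j)$. Lemma 2, applied with $\psi_{n+1}$ and the ordering $\le_n$, shows that $C_n$ splits over $A_j$.

The set $A_j\cup C_n=A_j\cup D_n(j)$ is closed under $\rho$ and $\psi_0$. By Lemma 3, every finite subset of $C_{n+1}\setminus C_n$ splits over it. Lemma 4 now gives a splitting $f_j$ of $C(j)$ over $A_j$.

**Step 3: gluing.** Define $f\colon F\to K$ on the basis $X$ as follows. For $x\in X_J$, let $i$ be $\prec$-least with $x\in X_{C(i)}$, and put $f(x)=f_i(x)$. For the other $x$, put $f(x)=0$.

Let $t\in C(j)$ and $x\in X_t$, and let $i$ be the index just assigned to $x$. Then $i\preceq j$. If $i=j$, then $f(x)=f_j(x)$. If $i\prec j$, then $C(i)\subseteq A_j$, so $f(x)\in K_{A_j}$ and $f_j(x)=0$. In both cases $f(x)-f_j(x)\in K_{A_j}$. Therefore
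$$f(t)-t=f(t)-f_j(t)\in K_{A_j}\qquad(t\in C(j)).$$

By Lemma 1, with $r(t)=j$ for $t\in C(j)$, the map $f|_K$ is an automorphism of $K$. Hence $(f|_K)^{-1}f$ is a retraction of $F$ onto $K$, and $B=F/K$ is projective. ∎
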